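\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textsf{Character Ratios on the Transvection from a Fixed Vector}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Character sums on a finite group are usually estimated through the
\emph{character ratios} $\mathrm{trace}(\rho(g))/\dim(\rho)$. Gurevich and
Howe showed that for $GL_n(\F)$, and $g$ a transvection, the size of this ratio
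is governed by the \emph{tensor rank} of $\rho$. Their argument goes through
the philosophy of cusp forms and the eta correspondence.

This note gives a short proof of their theorem in which the only input from
representation theory is Schur's lemma and Frobenius reciprocity. We evaluate
one central operator on one vector, namely a vector fixed by the pointwise
stabilizer of a subspace of least possible dimension. The computation
identifies the leading coefficient in the theorem, and is exact for every $q$.
As an illustration we recover the mixing time of the random transvection walk.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $G$ be a finite group, $\widehat G$ the set of its irreducible complex
representations (\emph{irreps}), and $\chi_\rho$ the character of
$\rho\in\widehat G$. When a class function of probabilistic or combinatorial
origin is expanded in characters, the coefficients often involve the
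\emph{character ratios} (CRs) $\chi_\rho(g)/\dim(\rho)$. One is thus led to the
following.\smallskip

\textbf{Problem.} Given $g\in G$, find a feature of $\rho$ that determines the
size of its CR at $g$.\smallskip

We will be concerned with $GL_n=GL_n(\F)$, $n\geq2$, and the transvection
$T=I+E_{12}$, and we write
\[
r(\rho)=\frac{\chi_\rho(T)}{\dim(\rho)}.
\]
Here is one reason to want this number.

\subsection{\textbf{A Random Walk Example}}

For $n\geq3$ the transvections form one conjugacy class of $SL_n=SL_n(\F)$. Let
$P_l$ be the law of a product of $l$ independent uniformly chosen
transvections, and $U$ the uniform law on $SL_n$. Hildebrand \cite{Hil} found
that $P_l$ becomes close to $U$ after about $n$ steps. The link with CRs is the
inequality of Diaconis and Shahshahani \cite{DS},
\begin{equation}\label{DS}
4\,\|P_l-U\|_{TV}^2\leq\sum_{\one\neq\pi\in\widehat{SL}_n}
\dim(\pi)^2\,|r(\pi)|^{2l}.
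\end{equation}
To use it, one must sort the irreps by the size of $r$.

\subsection{\textbf{Rank and the Main Theorem}}

Gurevich and Howe \cite{GH} do the sorting by \emph{tensor rank}, an integer
between $0$ and $n$ whose definition is recalled in Section \ref{S-rank}. Their
main theorem follows, stated with a uniform error term.

\begin{theorem}\label{T-main}
Let $n\geq2$, and let $\rho\in\widehat{GL}_n$ have tensor rank $k$. Then
\begin{equation}\label{main}
\frac{\chi_\rho(T)}{\dim(\rho)}=
\begin{cases}
q^{-k}\,\bigl(1+O(n/q)\bigr), & k<\frac n2;\\[3pt]
q^{-k}\,\bigl(c_\rho+O(n/q)\bigr), & \frac n2\leq k\leq n-1;\\[3pt]
-1/(q^{n-1}-1), & k=n.
\end{cases}
\end{equation}
The implied constants are absolute. The integer $c_\rho$ is read off from a
collection of Young diagrams attached to $\rho$, by a rule that does not
involve $q$ (see \eqref{c}).
\end{theorem}

Our purpose is to prove this directly from the definition of rank. The idea is
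to take a vector $v$ fixed by the pointwise stabilizer of a subspace $K$, with
$\dim K$ as small as possible. The average of $v$ over the pointwise stabilizer
of any smaller subspace is then zero. This relation reduces the CR for $GL_n$
to the same problem for $GL(K)$, and the nonnegativity of one orthogonal
projection bounds what $GL(K)$ can contribute.

The proof consists of Lemma \ref{L-rank}, Proposition \ref{P-key} (verified in
Appendix \ref{A-key}), and Section \ref{S-derive}. It uses no classification or
construction of irreps and no formula for their dimensions.

\section{\textbf{Character Ratios and Tensor Rank}}\label{S-rank}

Throughout, $V=\F^n$ and $[m]=(q^m-1)/(q-1)$, so that $V$ has $[n]$
hyperplanes. The letter $\theta$ denotes a character of $\F^*$, and
$\theta\rho$ is the twist $(\theta\circ\det)\otimes\rho$.\footnote{Every
one-dimensional representation of $GL_n$ is of the form $\theta\circ\det$,
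except for $GL_2(\mathbb F_2)$. The exception has no bearing on \eqref{main}.}
All representations are taken unitary.

\subsection{\textbf{Tensor Rank}}

Let $\omega$ be the permutation representation of $GL_n$ on $V$.

\begin{definition}[\cite{GH}]
The \emph{strict tensor rank} of $\rho\in\widehat{GL}_n$ is the least $k$ such
that $\rho$ occurs in $\omega^{\otimes k}$. Its \emph{tensor rank} is the least
strict tensor rank among the twists $\theta\rho$.
\end{definition}

These invariants are called true level and level in \cite{GLT}.

\subsection{\textbf{Intrinsic Characterization}}

For a subspace $K\subset V$, let $H_K\subset GL_n$ be the group of elements
fixing every vector of $K$, and put
\[
d(\rho)=\max\{\operatorname{codim}K;\ \rho^{H_K}\neq0\}.
\]
The following observation is due to Gurevich and Howe.

\begin{lemma}\label{L-rank}
The strict tensor rank of $\rho$ is $n-d(\rho)$. Hence its tensor rank is
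$n-\max_\theta d(\theta\rho)$.
\end{lemma}

\begin{proof}
The representation $\omega^{\otimes k}$ is the permutation representation on
$V^k$. The stabilizer of a $k$-tuple with span $K$ is $H_K$. By Frobenius
reciprocity, $\rho$ occurs in $\omega^{\otimes k}$ if and only if
$\rho^{H_K}\neq0$ for some $K$ with $\dim K\leq k$.
\end{proof}

\section{\textbf{Analytic Information on Tensor Rank $k$ Irreps of $GL_n$}}

\subsection{\textbf{An Exact Formula on the Transvection}}

For a Young diagram $D$ with rows $D_1\geq D_2\geq\cdots$, put
\[
\kappa(D)=\sum_{(i,j)\in D}q^{\,j-i}=[D_1]+q^{-1}[D_2]+q^{-2}[D_3]+\cdots,
\]
where $(i,j)$ is the box in row $i$ and column $j$. In Section \ref{S-derive}
we attach to every irrep $\rho$ a diagram $D(\rho)$, possibly empty, and prove:

\begin{theorem}\label{T-exact}
Let $n\geq2$ and $\rho\in\widehat{GL}_n$. The first row of $D(\theta\rho)$ has
length $d(\theta\rho)$, the diagrams $D(\theta\rho)$ have at most $n$ boxes
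altogether, and
\begin{equation}\label{exact}
r(\rho)=\frac1{q^{n-1}-1}
\left(\frac{q^{n-1}}{[n]}\sum_\theta\kappa(D(\theta\rho))-1\right).
\end{equation}
\end{theorem}

Theorem \ref{T-main} is the leading term of \eqref{exact}. For $\rho$ of tensor
rank $k<n$, let $m_\rho\geq1$ be the number of $\theta$ for which the first row
of $D(\theta\rho)$ has length $n-k$. The constant in \eqref{main} is
\begin{equation}\label{c}
c_\rho=\begin{cases}m_\rho,&k\leq n-2;\\ m_\rho-1,&k=n-1.\end{cases}
\end{equation}

\begin{example}
For $GL_2$, the possibilities of no boxes, a row of two, a column of two, and
two separate boxes give $r=\frac{-1}{q-1}$, $1$, $0$, and $\frac1{q+1}$. These
are the familiar values for the cuspidal, one-dimensional, Steinberg, and
irreducible principal series representations.
\end{example}

\begin{remark}
It is left open in \cite{GH} whether $c_\rho$ can vanish for $k\neq n-1$. By
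\eqref{c} it cannot.
\end{remark}

\begin{remark}
The usual classification of irreps assigns to $\rho$ a partition for each
character of $\F^*$, and the first rows of these partitions are known to be the
numbers $d(\theta\rho)$ \cite{GH,GLT}. So $m_\rho$ can equally be read from the
usual labels. We make no use of this.
\end{remark}

\subsection{\textbf{Perspective: Comparison with the Literature}}

The proof of \eqref{main} in \cite{GH} parametrizes the irreps by
Harish-Chandra's theory, finds their ranks with the Pieri rule, expands the
spherical principal series in permutation modules, and estimates numbers of
$T$-fixed flags. A later paper \cite{GH2} explains the low rank case by Fourier
analysis on an abelian unipotent subgroup, together with a theorem comparing
two notions of rank.

There is another route, through Green's character theory \cite{Green}.
Hildebrand \cite{Hil} used that theory to obtain an exact expression for
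$r(\rho)$, and Lewis, Reiner and Stanton \cite[\S4]{LRS} computed character
values on reflections and transvections in which sums of $q$-contents appear. A
formula of the shape \eqref{exact} should therefore not be regarded as new. To
pass from such a formula to \eqref{main}, one also needs the dictionary between
ranks and partitions. In \cite[\S6.8]{LRS} it is asked whether their character
values can be reached by a lighter method, in the style of Jucys--Murphy
elements.

What is offered here is the derivation, in which the diagrams, their relation
to rank, and the formula all come out of one computation. Several ingredients
are borrowed. The groups $H_K$, and the action of $GL(K)$ on their fixed
vectors, underlie the eta correspondence of \cite{GH}. The averaging in Section
\ref{S-avg} is how the case $k=n$ is treated there. Evaluating a central
element on an extremal vector is the classical way to find a Casimir
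eigenvalue. For the symmetric group its counterpart is Frobenius's content
formula for a transposition, as explained by Jucys--Murphy elements (see
\cite{OV}).

\section{\textbf{The Group $SL_n$ and the Random Walk}}

Let $n\geq3$. The tensor rank of $\pi\in\widehat{SL}_n$ is the least tensor
rank of an irrep $\rho$ of $GL_n$ whose restriction contains $\pi$. The
constituents of that restriction are conjugate under $GL_n$, which preserves
the $SL_n$-class of $T$. Hence $r(\pi)=r(\rho)$, and we get:

\begin{corollary}\label{C-SL}
For $n\geq3$, the estimates \eqref{main} hold for the irreps of $SL_n$.
\end{corollary}

This is enough to locate the mixing time of the walk, as in \cite{Hil,GH}.

\begin{corollary}\label{C-walk}
Fix $n\geq3$. Then $\|P_l-U\|_{TV}\geq1-\frac1{q-1}$ for $l<n$, while
$\|P_n-U\|_{TV}=O(q^{-1/2})$ as $q\to\infty$.
\end{corollary}

The verification is in Appendix \ref{A-walk}.

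\section{\textbf{Fixed Vectors and the Descent from $GL_n$ to $GL_k$}}

\subsection{\textbf{A Central Operator}}

For each hyperplane $W\subset V$, the average of $\rho(h)$ over $h\in H_W$ is
the orthogonal projection onto $\rho^{H_W}$. The sum of these $[n]$ projections
commutes with $GL_n$, so by Schur's lemma it is a scalar $a(\rho)$. Taking the
trace gives
\begin{equation}\label{a-trace}
a(\rho)=[n]\,\frac{\dim\rho^{H_W}}{\dim\rho}.
\end{equation}
In particular $a(\rho)=0$ if $d(\rho)=0$. On the other hand, the scalar can be
computed on \emph{any} unit vector $v$ in the space of $\rho$:
\begin{equation}\label{a-vector}
a(\theta\rho)=\sum_W\frac1{\#H_W}\sum_{h\in H_W}
\theta(\det h)\,\langle\rho(h)v,v\rangle .
\end{equation}
For the trivial group $GL_0$ there are no hyperplanes, and $a=d=0$.

\subsection{\textbf{The Descent}}

Suppose $d=d(\rho)\geq1$, and choose $K$ of codimension $d$ with
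$\rho^{H_K}\neq0$. The group $H_K$ is normal in the setwise stabilizer of $K$,
with quotient $GL(K)\simeq GL_{n-d}$. So $GL(K)$ acts on $\rho^{H_K}$. Let
$\tau\subset\rho^{H_K}$ be any irreducible subrepresentation.

\begin{proposition}[\textbf{Descent}]\label{P-key}
With this notation,
\begin{enumerate}
\item $a(\rho)=[d]+a(\tau)/q$;
\item $a(\theta\rho)=a(\theta\tau)$ for every $\theta\neq\one$;
\item $a(\tau)\leq\frac q{q-1}[d]$.
\end{enumerate}
\end{proposition}

The proof, which applies \eqref{a-vector} to a vector of $\tau$, is in Appendix
\ref{A-key}.

\section{\textbf{Deriving the Analytic Information}}\label{S-derive}

\subsection{\textbf{Deriving the Diagrams}}

Since $q\geq2$, every Young diagram satisfies
\begin{equation}\label{sandwich}
[D_1]\leq\kappa(D)\leq\tfrac q{q-1}[D_1]\leq q[D_1]<[D_1+1].
\end{equation}
Thus the number $\kappa(D)$ determines $D_1$, and then also the value
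$q(\kappa(D)-[D_1])$ of $\kappa$ on the remaining rows. It follows that
$\kappa$ is injective.

\begin{lemma}\label{L-diagram}
For $n\geq0$ and $\rho\in\widehat{GL}_n$ there is a unique diagram $D(\rho)$
with $a(\rho)=\kappa(D(\rho))$. Its first row has length $d(\rho)$, and
$\sum_\theta\#D(\theta\rho)\leq n$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $d(\rho)=0$, take the empty diagram. Otherwise let
$d$ and $\tau$ be as in Proposition \ref{P-key}. By \eqref{sandwich} and Part
(3),
\[
[D(\tau)_1]\leq a(\tau)<[d+1].
\]
So placing a row of length $d$ on top of $D(\tau)$ gives a Young diagram. By
Part (1) this diagram is $D(\rho)$.

For the last assertion we may assume that some $D(\theta\rho)$ is nonempty and,
after a twist, that $D(\rho)$ is. Part (2) and the injectivity of $\kappa$ give
$D(\theta\rho)=D(\theta\tau)$ for $\theta\neq\one$. Hence
\[
\sum_\theta\#D(\theta\rho)=d+\sum_\theta\#D(\theta\tau)\leq d+(n-d).\qedhere
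\]
\end{proof}

\subsection{\textbf{Deriving the Exact Formula}}\label{S-avg}

Let $n\geq2$ and fix a hyperplane $W$. The kernel $N$ of the surjection
$\det:H_W\to\F^*$ consists of the identity and $q^{n-1}-1$ transvections, all
conjugate to $T$ in $GL_n$. The space $\rho^N$ is the direct sum of its
eigenspaces for $H_W/N\simeq\F^*$, and these are the spaces
$(\theta\rho)^{H_W}$. Averaging $\chi_\rho$ over $N$ and using
\eqref{a-trace}, we obtain
\[
\frac{1+(q^{n-1}-1)\,r(\rho)}{q^{n-1}}=\frac{\dim\rho^N}{\dim\rho}
=\frac1{[n]}\sum_\theta a(\theta\rho).
\]
Together with Lemma \ref{L-diagram}, this proves Theorem \ref{T-exact}.

\subsection{\textbf{Deriving the Estimates}}

Let $\rho$ have tensor rank $k$. By Lemma \ref{L-rank}, the longest row among
the diagrams $D(\theta\rho)$ has length $d=n-k$.\smallskip

\textbf{Case $k=n$.} All the diagrams are empty, and \eqref{exact} gives
$r(\rho)=-1/(q^{n-1}-1)$.\smallskip

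\textbf{Case $k\leq n-1$.} The sum in \eqref{exact} has one term $q^{j-i}$ for
each of at most $n$ boxes. A box that ends a first row of length $d$
contributes $q^{d-1}$, and every other box contributes at most $q^{d-2}$. So
the sum is $q^{d-1}(m_\rho+\varepsilon)$, with $m_\rho\leq n$ and
$0\leq\varepsilon\leq n/q$. Therefore
\[
q^k\,r(\rho)=\frac{q^{n-1}}{q^{n-1}-1}
\left(\frac{q^{n-1}}{[n]}(m_\rho+\varepsilon)-q^{1-d}\right)
=m_\rho-q^{1-d}+O(n/q),
\]
because both fractions are $1+O(1/q)$. The term $q^{1-d}$ equals $1$ if
$k=n-1$, and is $O(1/q)$ otherwise. This gives $c_\rho$ as in
\eqref{c}.\smallskip

\textbf{Case $k<\frac n2$.} Now $d>\frac n2$, so $d\geq2$, and $n$ boxes do not
suffice for two rows of length $d$. Hence $c_\rho=m_\rho=1$ in the preceding
estimate.\smallskip

Theorem \ref{T-main} is proved.

\appendix

\section{\textbf{Proofs}}

\subsection{\textbf{Proof of Proposition \ref{P-key}}}\label{A-key}

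\begin{proof}
Put $k=\dim K=n-d$. If $k=0$, then $\rho$ is trivial and the statements follow
from \eqref{a-trace}, so assume $k\geq1$. Fix a unit vector $v\in\tau$, and let
\[
\phi(g)=\langle\rho(g)v,v\rangle .
\]
This function is invariant under $H_K$ on both sides. In particular it depends
only on $g|_K$. If $gK=K$, it equals $\langle\tau(g|_K)v,v\rangle$.\smallskip

\textbf{Step 1: the relation forced by minimality.} Let $J$ be a hyperplane of
$K$, and choose $x\in K\smallsetminus J$. For $y\in V\smallsetminus J$ put
\[
f(y)=\phi(g),\qquad\text{where }g\in H_J\text{ and }gx=y.
\]
Such a $g$ exists, and the two conditions determine $g|_K$. Since $H_K$ is
transitive on $V\smallsetminus K$, the function $f$ takes a constant value
$b_J$ there.

Let $\ell_0$ be the linear form on $K$ with kernel $J$ and $\ell_0(x)=1$. The
pointwise stabilizer of $J$ in $GL(K)$ has $s=q^k-q^{k-1}$ elements. There is
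one taking $x$ to each $y\in K\smallsetminus J$, and its determinant is
$\ell_0(y)$. Thus formula \eqref{a-vector}, applied to $\tau$, reads
\[
a(\theta\tau)=\sum_Jp_J(\theta),\qquad
p_J(\theta)=\frac1s\sum_{y\in K\smallsetminus J}\theta(\ell_0(y))f(y).
\]

By the definition of $d$ we have $\rho^{H_J}=0$, so $\phi$ sums to zero over
$H_J$. Equivalently, $f$ sums to zero over $V\smallsetminus J$, that is,
$s\,p_J(\one)+(q^n-q^k)\,b_J=0$. Solving for $b_J$ and summing over $J$ gives
\begin{equation}\label{b}
\sum_Jb_J=-\frac{a(\tau)}{q[d]}.
\end{equation}

\textbf{Step 2: Parts (1) and (2).} We evaluate \eqref{a-vector} for $\rho$,
sorting the hyperplanes $W$ of $V$ by their intersection with $K$. Let
$\delta=1$ if $\theta=\one$, and $\delta=0$ otherwise.

There are $[d]$ hyperplanes containing $K$. For each of them $\phi=1$ on
$H_W\subset H_K$, so each contributes $\delta$.

The hyperplanes with $W\cap K=J$ are the kernels of the $q^d$ extensions $\ell$
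of $\ell_0$ to $V$. For such a $W$, the group $H_W$ consists of the $q^ds$ maps
\[
h_y(u)=u+\ell(u)(y-x),\qquad y\in V\smallsetminus W,
\]
and $\det h_y=\ell(y)$, $\phi(h_y)=f(y)$. On $V\smallsetminus K$, where
$f=b_J$, the form $\ell$ takes each nonzero value $q^{n-1}-q^{k-1}$ times. So
$W$ contributes
\[
\frac{s\,p_J(\theta)+\delta\,(q-1)(q^{n-1}-q^{k-1})\,b_J}{q^ds}
=\frac{p_J(\theta)+\delta\,(q^d-1)\,b_J}{q^d}.
\]
Adding all the contributions and using \eqref{b}, we find
\[
a(\theta\rho)=a(\theta\tau)+\delta\Bigl([d]-\frac{q-1}q\,a(\tau)\Bigr).
\]
This is Part (1) for $\theta=\one$, and Part (2) for $\theta\neq\one$.\smallskip

\textbf{Step 3: Part (3).} Write $V=K\oplus K'$ and pick $0\neq z\in K'$. For a
linear form $\psi$ on $K$, extended by zero on $K'$, let
$t_\psi(u)=u+\psi(u)z$. These maps form a group. The sum of $\rho(t_\psi)$ over
it is a positive multiple of an orthogonal projection, so
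$\sum_\psi\phi(t_\psi)\geq0$. If $\psi\neq0$ has kernel $J$ in $K$, then
$t_\psi$ lies in $H_J$ and moves every vector of $K\smallsetminus J$ out of
$K$. Hence $\phi(t_\psi)=b_J$. Each $J$ arises from $q-1$ forms, so by
\eqref{b}
\[
0\leq1+(q-1)\sum_Jb_J=1-\frac{(q-1)\,a(\tau)}{q[d]}.\qedhere
\]
\end{proof}

\subsection{\textbf{Proof of Corollary \ref{C-walk}}}\label{A-walk}

\begin{proof}
A product of fewer than $n$ transvections fixes some line pointwise. A uniform
element of $SL_n$ does so with probability at most $[n]/(q^n-1)=1/(q-1)$. This
gives the lower bound.

An irrep of $SL_n$ of tensor rank $k$ occurs in $\omega^{\otimes k}$. So the
sum of $\dim(\pi)^2$ over such irreps is at most the dimension of the span of
the matrix coefficients of $\omega^{\otimes k}$. In the permutation basis, each
coefficient is a function of $g|_K$ for some $k$-dimensional subspace $K$.
There are $O(q^{k(n-k)})$ such subspaces, and at most $q^{nk}$ restrictions to
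each. The sum is therefore $O(q^{2nk-k^2})$. By Corollary \ref{C-SL}, the
right-hand side of \eqref{DS} for $l=n$ is
\[
\sum_{k=1}^{n-1}O\bigl(q^{2nk-k^2}q^{-2nk}\bigr)
+O\bigl(q^{n^2}q^{-2n(n-1)}\bigr)=O(1/q).\qedhere
\]
\end{proof}

\begin{thebibliography}{GH2}

\bibitem[DS]{DS} P.~Diaconis and M.~Shahshahani, \emph{Generating a random
permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57}
(1981), 159--179.

\bibitem[Gr]{Green} J.~A.~Green, \emph{The characters of the finite general
linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem[GLT]{GLT} R.~Guralnick, M.~Larsen and P.~H.~Tiep, \emph{Character
levels and character bounds}, Forum Math. Pi \textbf{8} (2020), e2.

\bibitem[GH]{GH} S.~Gurevich and R.~Howe, \emph{Harmonic analysis on $GL_n$
over finite fields}, arXiv:2105.12369.

\bibitem[GH2]{GH2} S.~Gurevich and R.~Howe, \emph{Ranks for representations of
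$GL_n$ over finite fields, their agreement, and positivity of Fourier
transform}, arXiv:2107.02240.

\bibitem[Hi]{Hil} M.~Hildebrand, \emph{Generating random elements in
$SL_n(\F)$ by random transvections}, J. Algebraic Combin. \textbf{1} (1992),
133--150.

\bibitem[LRS]{LRS} J.~B.~Lewis, V.~Reiner and D.~Stanton, \emph{Reflection
factorizations of Singer cycles}, arXiv:1308.1468.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to
representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2}
(1996), 581--605.

\end{thebibliography}

\end{document}
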